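\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\title{The basic tropical polynomials generate the\\
$r$-symmetric semifield: a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the tropical rational functions of an $n\times r$ real matrix that
do not depend on the order of its rows. Kubo proved that this semifield is
generated by the basic $r$-symmetric tropical polynomials, using his orbit
separation theorem and a bi-Lipschitz theorem of Balan and Tsoukanis. We give
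a short proof from the definitions that uses neither result and involves no
metric. Its main step is an exact formula, in the basic values of a matrix
$M$, for the least number that must be added to all entries of a second
matrix to make it dominate a row permutation of $M$. The theorem then follows
because tropical polynomials are nondecreasing. Separation, the lower
Lipschitz bound and Kubo's generating formula are recovered afterwards, with
explicit constants. Monotonicity also gives a direct proof of the quadratic
degree bound for arbitrary permutation groups.
\end{abstract}

\noindent\textbf{Keywords:} tropical polynomial; multisymmetric function;
semifield; generating set; order statistics; bottleneck assignment.\\
\textbf{MSC 2020:} 14T10; 13A50; 12K10; 05E05.

\section{Introduction}\label{sec:intro}

A function on $\R^{n\times r}$ is called \emph{$r$-symmetric}, or simply
\emph{invariant}, if it is unchanged when $S_n$ permutes the rows of its
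argument. The \emph{basic $r$-symmetric tropical polynomials} $b_c$ of
\cite{Kubo2019} are the max-plus analogues of the elementary multisymmetric
functions. The nonconstant ones number $\binom{n+r}{r}-1$ and have degree at
most $n$. The purpose of this paper is to give a simpler proof of the
following theorem of Kubo \cite[Theorem~3.5]{K2}.

\begin{theorem}[= Theorem~\ref{th:gen}]
Let $n,r\ge1$. Every invariant tropical rational function on $\R^{n\times r}$
is a tropical rational function of the basic $r$-symmetric tropical
polynomials.
\end{theorem}

The subject goes back to Carlsson and Kali\v{s}nik Verov\v{s}ek \cite{CK}.
They showed that the invariant tropical \emph{polynomials} are in general not
finitely generated, and they obtained generators for the \emph{rational}
functions by symmetrizing all monomials with exponents $0$ and $1$, a larger
family than the basic one. Derksen \cite{Derksen} proved that the invariant
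semifield of every permutation group is finitely generated. For the basic
family, the only earlier proof we know is that of \cite{K2}. It starts from
the fact that the $b_c$ separate orbits \cite{K1}. A theorem of Balan and
Tsoukanis \cite{BT}, proved by a compactness argument, upgrades separation to
a bi-Lipschitz inequality. An invariant $f$ is then evaluated on finitely
many candidates for the matrix $M$, assembled from its sorted columns. Each
wrong candidate is charged a penalty, whose weight is chosen by comparing the
bi-Lipschitz constant with a Lipschitz constant of $f$.

We keep Kubo's candidates and the minimum over them, but use order in place
of distance. It suffices to treat an invariant tropical polynomial $P$, and
such a function is nondecreasing. Add to all entries of a candidate $T$ the
least number $\lambda_T$ that makes it dominate a row permutation of $M$.
Then $P(T+\lambda_T)\ge P(M)$, with equality for a correct candidate. So all
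that has to be shown is that $\lambda_T$ can be written in the basic values.
We do this by cutting an interval into finitely many pieces and adding their
lengths. The argument needs no separation theorem, no Lipschitz estimate in
either direction and no structure theory of piecewise linear functions, and
there is no constant to choose.

Several ingredients are borrowed, and we prove each where it is used.
Lemma~\ref{lem:sym} is the symmetrization in the proof of
\cite[Theorem~4.2]{CK}. Lemma~\ref{lem:order} is a degree-by-degree form of
\cite[Lemma~3.1]{K1}, and the idea of counting the rows below a point and
inverting the counts comes from the separation proof in that paper. The
number $\lambda_T$ is the value of a bottleneck assignment problem, for which
raising a threshold until a perfect matching appears is a standard method
\cite{BDM}. What we add is the formula \eqref{eq:lambda} for $\lambda_T$ and
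its combination with monotonicity in \eqref{eq:formula}.

Section~\ref{sec:prelim} fixes notation, and Sections~\ref{sec:lemmas}
and~\ref{sec:theorem} contain the whole proof. The rest consists of
by-products. Section~\ref{sec:constants} recovers the lower Lipschitz bound
of \cite{K1} and the penalty formula of \cite{K2} with explicit constants,
and Section~\ref{sec:general} treats arbitrary permutation groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices and basic values}

Put $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For
$M=(m_{i\alpha})\in\R^{n\times r}$ and $\pi\in S_n$, let $M^\pi$ be the
matrix whose row $j$ is row $\pi(j)$ of $M$. Inequalities between matrices or
vectors are entrywise. For $s\in\R$, the matrix $M+s$ is obtained by adding
$s$ to every entry of $M$.

For $c\in\N^r$ with $|c|:=c_1+\dots+c_r\le n$, the basic polynomial $b_c$ is
\begin{equation}\label{eq:bvalue}
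b_c(M)=\max_{I_1,\dots,I_r}\ \sum_{\alpha=1}^r\sum_{i\in I_\alpha}m_{i\alpha},
\end{equation}
where $I_1,\dots,I_r$ range over the pairwise disjoint subsets of $[n]$ with
$\#I_\alpha=c_\alpha$. In words, one picks $|c|$ entries in distinct rows,
$c_\alpha$ of them in column $\alpha$, with the largest possible sum. In
particular $b_0=0$. We write $\Phi=(b_c)_{0<|c|\le n}$.

\subsection{Tropical rational functions}

A \emph{tropical polynomial} on $\R^N$ is a maximum of finitely many
functions $z\mapsto\gamma+\langle a,z\rangle$ with $\gamma\in\R$ and
$a\in\N^N$. It has degree at most $d$ if this can be arranged with all
$|a|\le d$. Since the slopes are nonnegative, a tropical polynomial $P$ is
\emph{nondecreasing}: $z\le z'$ implies $P(z)\le P(z')$.

The differences $P-Q$ of tropical polynomials are the \emph{tropical rational
functions}. They are closed under $+$, $-$, $\max$ and $\min$, because
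\[
\max(P-Q,\,P'-Q')=\max(P+Q',\,P'+Q)-(Q+Q')
\]
and $\min(f,f')=-\max(-f,-f')$. Hence they are exactly the functions built
from the coordinates and real constants by finitely many of these four
operations.

Let $\B$ be the set of functions on $\R^{n\times r}$ built in the same way
from the $b_c$ and real constants. This is the semifield generated by the
basic polynomials:
\[
\B=\{\,g\circ\Phi : g\text{ tropical rational}\,\}.
\]
Its elements are invariant tropical rational functions, and substituting
elements of $\B$ into a tropical polynomial gives an element of $\B$.

\section{The generation theorem}\label{sec:gen}

\subsection{Three lemmas}\label{sec:lemmas}

\begin{lemma}[symmetrization]\label{lem:sym}
A tropical rational function that is invariant under a group $G$ of
coordinate permutations is a difference of two $G$-invariant tropical
polynomials.
\end{lemma}

\begin{proof}
If $f=P-Q$ is invariant, then $P\circ g=f+Q\circ g$ for all $g\in G$. Taking
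the maximum over $g$ gives $f=\max_g (P\circ g)-\max_g (Q\circ g)$.
\end{proof}

\begin{lemma}[order statistics]\label{lem:order}
Let $t_1,\dots,t_r\in\B$ and $k\in[n]$. The $k$th smallest of the $n$ numbers
$\max_\alpha(m_{i\alpha}-t_\alpha(M))$, $i\in[n]$, belongs to $\B$ as a
function of $M$.
\end{lemma}

\begin{proof}
The sum of the $p$ largest of these numbers is found by maximizing over all
choices of $p$ distinct rows and one column for each. Grouping the choices by
the number $c_\alpha$ of times that column $\alpha$ is used, we see that this
sum is
\begin{equation}\label{eq:top}
H_p=\max_{|c|=p}\Bigl(b_c-\sum_{\alpha}c_\alpha t_\alpha\Bigr)\in\B
\qquad(0\le p\le n).
\end{equation}
The $k$th smallest number is $H_{n-k+1}-H_{n-k}$.
\end{proof}

For an $n\times r$ matrix $T=(t_{j\alpha})$ with entries in $\B$, define
\[
\lambda_T(M):=\min_{\pi\in S_n}\ \max_{j,\alpha}\
\bigl(m_{\pi(j)\alpha}-t_{j\alpha}(M)\bigr).
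\]
This is the least $s\in\R$ such that $M^\pi\le T(M)+s$ for some $\pi$.

\begin{lemma}[least shift]\label{lem:shift}
For every $T\in\B^{n\times r}$, the function $\lambda_T$ belongs to $\B$.
\end{lemma}

\begin{proof}
A \emph{pattern} is a multiset $E=\{E_1,\dots,E_n\}$ of $n$ subsets of $[n]$.
Call it \emph{matchable} if its members can be numbered so that $j\in E_j$
for all $j$, and \emph{full} if all its members equal $[n]$. Put
$\nu_J(E)=\#\{i:J\subseteq E_i\}$. The counts $\nu_J(E)$ for nonempty
$J\subseteq[n]$ determine $E$, by downward induction on $J$: we have
$\nu_\emptyset(E)=n$, and the multiplicity of $J$ in $E$ is $\nu_J(E)$ minus
the multiplicities of the proper supersets of $J$.

Fix $M$ and evaluate all elements of $\B$ there. For $s\in\R$, let $E(s)$ be
the pattern with members
\[
E_i(s)=\{\,j : m_{i\alpha}\le t_{j\alpha}+s\text{ for all }\alpha\,\}.
\]
By definition, $E(s)$ is matchable if and only if $s\ge\lambda_T$. A nonempty
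set $J$ is contained in $E_i(s)$ if and only if
\[
\max_\alpha\Bigl(m_{i\alpha}-\min_{j\in J}t_{j\alpha}\Bigr)\le s .
\]
Let $q_{J,k}$ be the $k$th smallest of these left-hand sides as $i$ runs
through $[n]$. Then $q_{J,k}\in\B$ by Lemma~\ref{lem:order}, and
\begin{equation}\label{eq:count}
\nu_J(E(s))\ge k\iff q_{J,k}\le s
\qquad(\emptyset\ne J\subseteq[n],\ k\in[n]).
\end{equation}
In particular, $E(s)$ is full if and only if $s\ge q_{[n],n}$. The full
pattern is matchable, so $\lambda_T\le q_{[n],n}$.

Let $\mathcal E$ be the set of patterns that are matchable but not full. It
is finite and depends only on $n$. For $E\in\mathcal E$, define two elements
of $\B$ by
\[
\ell_E=\max\{q_{J,k}:k\le\nu_J(E)\},\qquad
u_E=\min\{q_{J,k}:k>\nu_J(E)\},
\]
with $(J,k)$ ranging as in \eqref{eq:count}. (The first set contains
$q_{\{1\},1}$ and the second contains $q_{[n],n}$.) Since the counts
determine the pattern, \eqref{eq:count} shows that $E(s)=E$ if and only if
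$\ell_E\le s<u_E$. Thus the interval
\[
[\lambda_T,\,q_{[n],n})=\{\,s:E(s)\in\mathcal E\,\}
\]
is the disjoint union of the possibly empty intervals $[\ell_E,u_E)$,
$E\in\mathcal E$. Adding their lengths gives
\begin{equation}\label{eq:lambda}
\lambda_T=q_{[n],n}-\sum_{E\in\mathcal E}\max(0,\,u_E-\ell_E).
\end{equation}
This identity holds at every $M$, and its right-hand side lies in $\B$.
\end{proof}

\subsection{The theorem}\label{sec:theorem}

Let $e_\alpha$ be the $\alpha$th unit vector of $\N^r$. By \eqref{eq:bvalue},
$b_{ke_\alpha}$ adds up the $k$ largest entries of column $\alpha$. So the
matrix
\[
X=\bigl(b_{ke_\alpha}-b_{(k-1)e_\alpha}\bigr)_{k,\alpha}\in\B^{n\times r},
\]
evaluated at $M$, is $M$ with each column sorted in nonincreasing order. Let
$\T\subseteq\B^{n\times r}$ consist of the $(n!)^{r-1}$ matrices obtained
from $X$ by rearranging the entries within each of the columns $2,\dots,r$.
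These are the candidates of \cite{K2}. Sorting the rows of $M$ by their first
entries shows that
\begin{equation}\label{eq:candidate}
\text{for every $M$ there are $T\in\T$ and $\pi\in S_n$ with $T(M)=M^\pi$.}
\end{equation}

\begin{theorem}\label{th:gen}
Let $n,r\ge1$. Every invariant tropical rational function $f$ on
$\R^{n\times r}$ belongs to $\B$; that is, $f=g\circ\Phi$ for some tropical
rational $g$. For an invariant tropical polynomial $P$ one has
\begin{equation}\label{eq:formula}
P(M)=\min_{T\in\T}P\bigl(T(M)+\lambda_T(M)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
For every $T$, the matrix $T(M)+\lambda_T(M)$ dominates a row permutation of
$M$. Since $P$ is nondecreasing and invariant, every term of the minimum is
at least $P(M)$. For $T$ and $\pi$ as in \eqref{eq:candidate} we have
$\lambda_T(M)\le0$, so that term is at most $P(M^\pi)=P(M)$. This proves
\eqref{eq:formula}.

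By Lemma~\ref{lem:shift}, the entries of $T+\lambda_T$ lie in $\B$. Hence
$P\in\B$, and Lemma~\ref{lem:sym} gives $f\in\B$.
\end{proof}

\begin{remark}[an example with $n=r=2$]
Let $P(M)=\max_i(m_{i1}+m_{i2})$, and let $M$ have rows $(3,1)$ and $(0,0)$,
so that $P(M)=4$. The wrong candidate $T(M)$ has rows $(3,0)$ and $(0,1)$.
Its value under $P$ is $3$, so without a shift it would spoil the minimum.
The pattern $E(s)$ is not matchable for $s<1$, equals $\{\{1\},\{1,2\}\}$ for
$1\le s<3$, and is full for $s\ge3$. Formula \eqref{eq:lambda} reads
$\lambda_T(M)=3-(3-1)=1$, and \eqref{eq:formula} reads $4=\min(4,5)$.
\end{remark}

\subsection{Explicit constants}\label{sec:constants}

The statement of \cite[Theorem~3.5]{K2} also contains a particular expression
for $g$, valid for all sufficiently large values of an integer multiplier.
Part~(iii) below is that expression, with a bound for the multiplier.
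Part~(ii) is an explicit form of the separation theorem and the lower
Lipschitz bound of \cite[Theorem~3.4 and Corollary~3.8]{K1}. We have not
tried to optimize the constants.

\begin{corollary}[stability and penalties]\label{cor:constants}
Let $M,A\in\R^{n\times r}$ and $\delta=\|\Phi(M)-\Phi(A)\|_\infty$.
\begin{itemize}
\item[\textup{(i)}] There is $\pi\in S_n$ with $M^\pi\le A+4n^2\delta$.
\item[\textup{(ii)}] For this $\pi$, every entry of $M^\pi-A$ has absolute
value at most $4n^3\delta$.
\item[\textup{(iii)}] Let $f=P-Q$ be invariant, with $P,Q$ tropical
polynomials, and let $\kappa\ge4n^2(\deg P+\deg Q)$. Then
\[
f(M)=\min_{T\in\T}\Bigl[f(T(M))+\kappa\,\|\Phi(M)-\Phi(T(M))\|_\infty\Bigr].
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i) Take for $T$ the constant matrix $A=(a_{j\alpha})$ in the proof of
Lemma~\ref{lem:shift}. By \eqref{eq:top}, we have
$|q_{J,k}(M)-q_{J,k}(A)|\le2\delta$. If $0\le s<\lambda_A(M)$, then the
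pattern $E(s)$ is matchable at $A$ and not at $M$. The two patterns therefore
have different counts, and by \eqref{eq:count} the number $s$ lies between
$q_{J,k}(M)$ and $q_{J,k}(A)$ for some $(J,k)$. Each $q_{J,k}(A)$ is one of
the $n^2$ numbers $\max_\alpha(a_{i\alpha}-a_{j\alpha})$. So all such $s$ are
covered by $n^2$ closed intervals of length $4\delta$, and
$\lambda_A(M)\le4n^2\delta$.

(ii) Every entry of $M^\pi-A$ is at most $4n^2\delta$, and column $\alpha$
has sum $b_{ne_\alpha}(M)-b_{ne_\alpha}(A)\ge-\delta$. Hence every entry is
at least $-\delta-4n^2(n-1)\delta\ge-4n^3\delta$.

(iii) The construction in Lemma~\ref{lem:sym} does not raise degrees, so we
may take $P$ and $Q$ invariant. By (i),
$P(M)\le P(A+4n^2\delta)\le P(A)+4n^2\delta\deg P$. The same holds for $Q$,
and with $M$ and $A$ exchanged, so $|f(M)-f(A)|\le\kappa\delta$. Taking
$A=T(M)$ shows that every term of the minimum is at least $f(M)$. The
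candidate in \eqref{eq:candidate} gives equality.
\end{proof}

\section{Arbitrary permutation groups}\label{sec:general}

Formula \eqref{eq:formula} does not need the least shift. Any shift will do
that makes each candidate dominate a point of the orbit and vanishes for a
correct candidate. For a general permutation group, such a shift can be
written down directly if generators of quadratic degree are allowed.

Let $G\le S_N$, and write $x^g=(x_{g(1)},\dots,x_{g(N)})$ for $x\in\R^N$ and
$g\in G$. Let $\varepsilon_k(x)$ be the sum of the $k$ largest entries of
$x$, with $\varepsilon_0=0$. For $\sigma\in S_N$ put
\[
f_\sigma(x)=\max_{g\in G}\ \sum_{k=1}^N(N-k)\,x_{g\sigma(k)} .
\]
This is a $G$-invariant tropical polynomial of degree $\binom N2$ that
depends only on the coset $G\sigma$. The choice of invariants follows
Derksen's separation theorem \cite[Theorem~1.3]{Derksen}. Kubo deduced the
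next result from that theorem and its bi-Lipschitz bound
\cite[Corollary~4.2]{K2}; the proof below uses neither.

\begin{theorem}[quadratic degree bound]\label{th:quadratic}
The polynomials $\varepsilon_1,\dots,\varepsilon_N$ and $f_\sigma$,
$\sigma\in S_N$, generate the semifield of $G$-invariant tropical rational
functions on $\R^N$. Thus $N+N!/|G|$ generators of degree at most
$\max\{N,\binom N2\}$ suffice.
\end{theorem}

\begin{proof}
Put $D_\sigma=\varepsilon_1+\dots+\varepsilon_{N-1}-f_\sigma$, and let
$U_\sigma$ be the vector whose entry in position $\sigma(k)$ is
$\varepsilon_k-\varepsilon_{k-1}+D_\sigma$. Fix $x$, choose $g\in G$
attaining the maximum in $f_\sigma(x)$, and set
\[
p_k=\varepsilon_k(x)-\bigl(x_{g\sigma(1)}+\dots+x_{g\sigma(k)}\bigr)\ge0
\qquad(0\le k\le N).
\]
Then $p_0=0$ and $D_\sigma(x)=p_1+\dots+p_{N-1}$, so
\[
x_{g\sigma(k)}=\varepsilon_k(x)-\varepsilon_{k-1}(x)+p_{k-1}-p_k
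\le\varepsilon_k(x)-\varepsilon_{k-1}(x)+D_\sigma(x).
\]
Thus $x^g\le U_\sigma(x)$. If $x_{\sigma(1)}\ge\dots\ge x_{\sigma(N)}$, then
$g=\mathrm{id}$ attains the maximum, all $p_k$ vanish, and $U_\sigma(x)=x$.
By monotonicity, every $G$-invariant tropical polynomial $P$ therefore
satisfies $P=\min_\sigma P\circ U_\sigma$. This expresses $P$ in the stated
generators, and Lemma~\ref{lem:sym} completes the proof.
\end{proof}

\end{document}
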